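\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H_X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sC}{\mathscr C}
\newcommand{\one}{^{\langle1\rangle}}
\newcommand{\two}{^{\langle2\rangle}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\allowdisplaybreaks[1]
\title[A Lax matrix and the affine Yangian action]{A Lax matrix and the affine Yangian action\\ on Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
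\subjclass[2020]{14C05, 17B37, 17B69}
\keywords{Hilbert scheme of points, Chern character operator, Lax matrix, affine Yangian}
\begin{document}
\begin{abstract}
Let $X$ be a smooth projective complex surface. We give a short proof that the affine Yangian $Y_{t_1,t_2}(\widehat{\mathfrak{gl}}_1)$ acts on
\[
\HH=\bigoplus_{n\geq0}H^*(X^{[n]},\Q),
\]
with all the relations stated by Li and Shi. We arrange the Nakajima operators in the Lax matrix of Nazarov and Sklyanin and show that the Chern polynomial of the universal ideal sheaf is a Schur complement. The commutator of the raising and lowering currents then comes from the resolvent identity, and the quadratic relations follow formally. The Schur complement also gives closed formulas for the Chern character operators, including the terms in $K_X$ and $K_X^2$.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:introduction}
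Grojnowski and Nakajima \cite{Grojnowski,Nakajima} identified the cohomology of the Hilbert schemes of points on a surface $X$ with a Fock space. Lehn \cite{Lehn} determined how the boundary operator and the Chern characters of tautological bundles commute with creation operators. From his identities, Li, Qin, and Wang \cite{LQW1,LQW} computed the Chern character operators up to terms containing the canonical class. Li and Shi \cite{LS} recently found those terms and used them to prove that the affine Yangian of $\mathfrak{gl}_1$ acts on $\HH$ for every $X$ \cite[Theorem~5.1]{LS}. This paper gives a simpler proof of that theorem.

For the affine plane, the action is due to Schiffmann and Vasserot \cite{SV} and to Maulik and Okounkov \cite{MO}. For projective surfaces we know of three proofs. Negu\c t \cite{Negut} outlined a geometric one, and Pfammatter \cite{Pf} worked it out by excess intersection on nested and quadruple moduli spaces. Their statements carry a hypothesis on $K_X$. Mellit, Minets, Schiffmann, and Vasserot \cite{MMSV} compute the effect of Hecke correspondences on tautological classes and check the relations for the resulting vertex operators. Both methods also treat sheaves of higher rank, which ours does not. Li and Shi solve recursions for normal-ordered coefficients by forest identities, and then match the two sides of the $E$-$F$ relation by identities for the cycles of permutations.

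Our proof starts, as theirs does, from the theorems of Nakajima and Lehn. It uses no further moduli space and computes no normal-ordered coefficient. Let $p_m=\mathfrak a_{-m}$ be the Nakajima operators, multiplied along the diagonal of $X$, and put
\begin{equation}\label{eq:intro-L}
L=\begin{pmatrix}
0&p_1&p_2&\cdots\\
p_{-1}&K_X&p_1&\cdots\\
p_{-2}&p_{-1}&2K_X&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix}
=\begin{pmatrix}0&u\\ v&L+K_X\end{pmatrix}.
\end{equation}
Lehn's boundary formula is a Lax equation for $L$. From it we obtain the raising current and the Chern polynomial of the universal ideal sheaf:
\begin{equation}\label{eq:intro-formulas}
E(z)=\bigl(u(z-L)^{-1}\bigr)_0,\qquad
c(\mathcal I_{\mathcal Z},z)=z-u(z-K_X-L)^{-1}v.
\end{equation}
The $E$-$F$ relation follows by differentiating the first formula with respect to $p_1$ and comparing with a difference quotient of the second. The quadratic relations then require no computation of a lowest case: the $F$-$F$ relator commutes with the raising operators and kills the vacuum, so it is zero.

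The matrix $L$ is due to Nazarov and Sklyanin \cite{NS}, who quantized the Lax operator of the Benjamin--Ono equation. They work with Jack symmetric functions, which correspond to the equivariant affine plane. In that setting both formulas \eqref{eq:intro-formulas} are known. The second amounts to the computation of eigenvalues in \cite{NS}; see also Mickler and Moll \cite{MM}. The first appears, in other notation, in the work of Chapuy and Do\l\k ega \cite[Section~4]{CD}. Mickler expressed the currents of $\mathbf{SH}^{\mathbf c}$ through $L$ \cite{Mickler1} and realized $K$-theoretic Lax operators on Hecke correspondences for the plane \cite{Mickler2}. What we add is a derivation of \eqref{eq:intro-formulas} for an arbitrary surface, where no eigenbasis is available, and its use to prove the Yangian relations. No result about Jack functions is assumed.

Throughout, $K=K_X=c_1(\omega_X)$ and $e=e_X=c_2(T_X)$, and cohomology has rational coefficients. On $X\times X$, we write $\Delta$ for the class of the diagonal, $K_i$ for the pullback of $K$ from the $i$th factor, and $\sigma_X$ for the flip.

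Section~\ref{sec:background} sets up the algebra of operators, and Section~\ref{sec:Chern} derives an exchange relation for the Chern polynomial. The results that the main proof takes from the literature are Theorems~\ref{thm:Nakajima}, \ref{thm:Lehn}, and~\ref{thm:G-a}. Section~\ref{sec:Lax} proves \eqref{eq:intro-formulas}. Its last subsection, which is not needed later, reads off the canonical-class coefficients first determined in \cite{LS}. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:currents}.

\section{Heisenberg operators, the boundary operator, and the reduced bracket}\label{sec:background}
\subsection{Operators with cohomological insertions}
An operator on $\HH$ has \emph{weight} $d$ if it maps $H^*(X^{[n]})$ to $H^*(X^{[n+d]})$ for all $n$. Finite sums of such operators form a superalgebra $\mathcal E$, graded by cohomological parity. Let $\cA_r$ be the even part of the graded tensor product $\mathcal E\otimes H^*(X^r)$, and put $\cA=\cA_1$. Each $\cA_r$ is an associative algebra in which the even classes on $X^r$ are central. For $A\in\cA_r$ and $\theta\in H^*(X^r)$, set
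\[
A(\theta)=\int_{X^r}A\,\theta\ \in\mathcal E.
\]
By Poincar\'e duality, $\cA$ is the space of parity-preserving linear maps $H^*(X)\to\mathcal E$.

For $A\in\cA$, let $A\one,A\two\in\cA_2$ be its pullbacks along the two projections. We have $\Delta^2=\Delta e$ and $\Delta A\one=\Delta A\two$, and we write $\Delta A$ for the latter element. With $\tau_2$ the diagonal embedding, the projection formula gives
\begin{equation}\label{eq:dictionary}
\begin{aligned}
(A\one B\two)(\alpha\otimes\beta)&=A(\alpha)B(\beta),&
(B\two A\one)(\theta)&=(B\one A\two)(\sigma_X^*\theta),\\
(\Delta A)(\alpha\otimes\beta)&=A(\alpha\beta),&
(AB)(\gamma)&=(A\one B\two)(\tau_{2*}\gamma).
\end{aligned}
\end{equation}
Thus the product of $\cA$ is the small-diagonal product. The ordinary commutator $[A\one,B\two]$ evaluates on $\alpha\otimes\beta$ to the supercommutator $[A(\alpha),B(\beta)]$, so odd classes need no separate treatment. This way of writing relations follows \cite{Negut}.

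A sequence $B=(B_n)$ of even classes on the spaces $X^{[n]}\times X$ defines an element of $\cA$, with $B(\gamma)=\pi_{1*}(B_n\cup\pi_2^*\gamma)\cup-$ on $H^*(X^{[n]})$. By the K\"unneth formula this is a ring homomorphism, and $[B\one,C\two]=0$ for any two such sequences. We call these elements \emph{classes}.

The graded adjoint for the Poincar\'e pairing, $\langle Dv,w\rangle=(-1)^{|D||v|}\langle v,D^\dagger w\rangle$, induces an anti-involution $\dagger$ of each $\cA_r$. It fixes all classes and the even cohomology of $X^r$.

\subsection{The Heisenberg and boundary operators}
Let $\mathfrak a_m\in\cA$ be the Nakajima operators in the convention of \cite{LQW,LS}, and put $p_m=\mathfrak a_{-m}$. For $m>0$, the operator $p_m$ is given by the correspondence that adds length $m$ at a single point of $X$. Moreover $p_{-m}=(-1)^mp_m^\dagger$ and $p_0=0$, so $p_m$ has weight $m$ for all $m$.

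\begin{theorem}[\cite{Grojnowski,Nakajima}]\label{thm:Nakajima}
The operators $p_m(\gamma)$ with $m>0$ generate $\HH$ from the vacuum $1\in H^0(X^{[0]})$, and
\begin{equation}\label{eq:Heisenberg}
[p_m\one,p_n\two]=m\,\delta_{m,-n}\,\Delta.
\end{equation}
\end{theorem}

Let $\mathfrak d$ be cup product with $c_1(\mathcal O_X^{[n]})$, and write $A'=[\mathfrak d,A]$. Every class has derivative zero.

\begin{theorem}[{\cite[Theorem~3.10]{Lehn}}]\label{thm:Lehn}
For $m\neq0$,
\begin{equation}\label{eq:Lehn}
p_m'=\frac m2\sum_{a+b=m}p_ap_b+\frac{m(|m|-1)}2Kp_m.
\end{equation}
\end{theorem}

Here $p_a$ and $p_b$ commute, so the sum is finite on each $H^*(X^{[n]})$. The raising and lowering operators are
\[
E_k=(\ad\mathfrak d)^kp_1,\qquad
F_k=-(-\ad\mathfrak d)^kp_{-1}=E_k^\dagger\qquad(k\geq0),
\]
and their currents are $E(z)=\sum_kE_kz^{-k-1}$ and $F(z)=\sum_kF_kz^{-k-1}$.

\subsection{The reduced bracket and a vanishing criterion}
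For $A,B\in\cA$, define the reduced bracket by
\[
\{A,B\}=[A(1_X),B].
\]
The map $\{A,\cdot\}$ is the commutator with an even operator. Hence it is a derivation both of the product and of the bracket. Also $\{A,B\}^\dagger=-\{A^\dagger,B^\dagger\}$.

Let $\cW$ consist of the $A\in\cA$ which, for every $N$, agree on $\bigoplus_{n\leq N}H^*(X^{[n]})$ with some noncommutative polynomial in $K$, $e$, and the $p_m$. The first identity below is the transfer property of \cite{LQW1}.

\begin{lemma}\label{lem:transfer}
The space $\cW$ is closed under products, reduced brackets, and derivatives. In particular it contains all $E_k$ and $F_k$. For $A,B\in\cW$,
\begin{equation}\label{eq:transfer}
[A\one,B\two]=\Delta\{A,B\},\qquad \{B,A\}=-\{A,B\},\qquad AB-BA=e\{A,B\}.
\end{equation}
\end{lemma}
\begin{proof}
On a given $H^*(X^{[n]})$, each expression in the statement depends only on the restrictions of $A$ and $B$ to finitely many summands of $\HH$. We may therefore assume that $A$ and $B$ are polynomials. Then $AB\in\cW$, and $A'\in\cW$ by \eqref{eq:Lehn}. By \eqref{eq:Heisenberg} and the Leibniz rule, $[A\one,B\two]=\Delta C$ for a polynomial $C$. Integration over the first factor gives $C=\{A,B\}$, and integration over the second gives $C=-\{B,A\}$. Restriction to the diagonal gives $AB-BA=eC$.
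\end{proof}

By \eqref{eq:Lehn}, $E_1=\sum_{a\geq1}p_{a+1}p_{-a}$. Thus \eqref{eq:Heisenberg} yields
\begin{equation}\label{eq:low}
\{E_0,p_m\}=\delta_{m,-1},\qquad\{F_0,p_m\}=\delta_{m,1},\qquad
\{p_a,E_1\}=a\,p_{a+1}\quad(a\geq1).
\end{equation}

\begin{lemma}\label{lem:vanishing}
Suppose that $A\in\cA$ kills the vacuum and that $[A\one,E_k\two]=0$ for $k=0,1$. Then $A=0$. If $A'=0$, the condition for $k=0$ suffices.
\end{lemma}
\begin{proof}
By the last formula of \eqref{eq:low}, the operators $E_0(\beta)$ and $E_1(\beta)$ generate all creation operators. Each $A(\alpha)$ therefore supercommutes with the creation operators, and it vanishes by Theorem~\ref{thm:Nakajima}. If $A'=0$, the condition for $k=1$ is the derivative of the condition for $k=0$.
\end{proof}

\section{Chern character operators and the Chern polynomial}\label{sec:Chern}
Let $\mathcal Z=(\mathcal Z_n)$ denote the universal subschemes of $X^{[n]}\times X$. Let $\Gamma_k\in\cA$ be the component of $\ch(\mathcal O_{\mathcal Z})\td(X)$ of complex degree $k+2$. The Chern character operators are $\mathfrak G_k(\gamma)=\Gamma_k(\gamma)$.

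\begin{theorem}[{\cite{Lehn,LQW1}; see \cite[Theorem~3.1]{LQW}}]\label{thm:G-a}
For $k\geq0$ and $\alpha,\beta\in H^*(X)$, one has $[\mathfrak G_k(\alpha),E_0(\beta)]=E_k(\alpha\beta)/k!$.
\end{theorem}

Since $\Gamma_k'=0$, repeated differentiation gives
\begin{equation}\label{eq:shift}
[\Gamma_k\one,E_j\two]=\frac1{k!}\,\Delta E_{j+k}.
\end{equation}

We use the Chern polynomial $c(V,z)=\prod_i(z-x_i)$, where the $x_i$ are the Chern roots of $V$, extended multiplicatively to coherent sheaves. Put
\begin{equation}\label{eq:Y}
\cY(z)=c(\mathcal I_{\mathcal Z},z)=z\exp P(z),\qquad
P(z)=\sum_{d\geq2}(d-1)!\,\ch_d(\mathcal O_{\mathcal Z})\,z^{-d},
\end{equation}
and
\begin{equation}\label{eq:zeta}
\zeta(s)=1+\frac{\Delta}{s(s+K_1)}.
\end{equation}
For a polynomial $f=\sum_kf_kx^k$ with coefficients in $H^{\mathrm{even}}(X)$, write $E[f]=\sum_kf_kE_k$. Define $E\two[f]$ in the same way, allowing coefficients in $H^{\mathrm{even}}(X\times X)$. Rational functions of $z-x$ are expanded in $z^{-1}$, and $E[\,\cdot\,]$ is applied to each coefficient.

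The next relation is the operator form of the exact sequence relating two nested ideal sheaves; compare \cite{Lehn,Negut}.

\begin{proposition}\label{prop:YE}
One has $\cY\one(z)\,E\two[f]=E\two[f\,\zeta(x-z)]\,\cY\one(z)$.
\end{proposition}
\begin{proof}
Put $s=z-x$. The components of $\td(X)^{-1}$ are $b_0=1$, $b_1=K/2$, and $b_2=(2K^2-e)/12$, and $P(z)=\sum_{j,k}(j+k+1)!\,b_j\Gamma_kz^{-j-k-2}$. By \eqref{eq:shift}, $[P\one(z),E\two[f]]=E\two[f\psi]$, where
\[
\psi=\Delta\sum_{j,k}\frac{(j+k+1)!}{k!}\,\frac{b_jx^k}{z^{j+k+2}}
=\Delta\sum_j\frac{(j+1)!\,b_j}{s^{j+2}}
=\Delta\left(\frac1{s^2}+\frac K{s^3}+\frac{K^2-e/2}{s^4}\right).
\]
For degree reasons, $\psi^2=\Delta e/s^4$ and $\psi^3=0$. Hence
\[
\exp\psi=1+\Delta\left(\frac1{s^2}+\frac K{s^3}+\frac{K^2}{s^4}\right)=1+\frac{\Delta}{s(s-K)}=\zeta(-s).
\]
Conjugation by $\cY\one(z)$ is $\exp(\ad P\one(z))$, so it multiplies $f$ by $\zeta(-s)$.
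\end{proof}

\section{Explicit formulas from the Lax matrix}\label{sec:Lax}
\subsection{The Lax equation and the raising operators}
Define matrices with entries in $\cW$, indexed by $i,j\geq0$, by
\[
L_{ij}=p_{j-i}+\delta_{ij}\,iK,\qquad
M_{ij}=\min(i,j)\,p_{j-i}+\delta_{ij}\binom i2K,\qquad
S_{ij}=\delta_{i,j+1}.
\]
Let $u=(p_1,p_2,\ldots)$, $v=(p_{-1},p_{-2},\ldots)\tr$, and $\iota=(1,0,0,\ldots)\tr$. In each of these arrays, the $(i,j)$ entry has weight $j-i$ plus a constant. An operator of weight less than $-n$ kills $H^*(X^{[n]})$, so every entry of a product of these arrays is a finite sum on $H^*(X^{[n]})$. Such products are therefore associative, have entries in $\cW$, and obey the Leibniz rule for $\ad\mathfrak d$, $\{E_0,\cdot\}$, and $\{F_0,\cdot\}$. Splitting off the index $0$ gives
\begin{equation}\label{eq:blocks}
L=\begin{pmatrix}0&u\\ v&L+K\end{pmatrix},\qquad
M=\begin{pmatrix}0&0\\ 0&L+M\end{pmatrix}.
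\end{equation}

\begin{proposition}\label{prop:Lax}
One has $L'=LM-ML$.
\end{proposition}
\begin{proof}
Fix $i,j$, and put $m=j-i$ and $c(k)=\min(k,j)-\min(k,i)$. Since $c(k)=0$ for $k<0$,
\[
(LM-ML)_{ij}=\sum_{k\in\mathbb Z}c(k)\,p_{k-i}\,p_{j-k}
+\left(\binom j2-\binom i2-m\min(i,j)\right)Kp_m.
\]
For $m=0$ this is zero, as is $L_{ii}'$. Let $m\neq0$. The substitution $k\mapsto i+j-k$ exchanges the commuting factors $p_{k-i}$ and $p_{j-k}$. Since $c(i+j-k)=\max(k,j)-\max(k,i)=m-c(k)$, we may replace $c(k)$ by $m/2$. The coefficient of $Kp_m$ is $\frac m2\bigl(i+j-1-2\min(i,j)\bigr)=\frac m2(|m|-1)$. The result is $p_m'$ by \eqref{eq:Lehn}.
\end{proof}

\begin{theorem}\label{thm:E}
For $k\geq0$, one has $E_k=uL^k\iota$.
\end{theorem}
\begin{proof}
This is clear for $k=0$. By \eqref{eq:blocks}, the top row of the Lax equation reads $u'=u(L+M)$, and $M\iota=0$. Hence
\[
(uL^k\iota)'=u(L+M)L^k\iota+u(L^kM-ML^k)\iota=uL^{k+1}\iota.\qedhere
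\]
\end{proof}

\subsection{The Chern polynomial as a Schur complement}
Let $R(z)=(z-L)^{-1}=\sum_kL^kz^{-k-1}$. Deleting the entry $R_{00}$ from the top row of $R$ leaves $\iota\tr RS$, and deleting it from the left column leaves $S\tr R\iota$. Insert the block form \eqref{eq:blocks} into $R(z)(z-L)=(z-L)R(z)=1$. The two off-diagonal blocks give
\begin{equation}\label{eq:row-column}
\iota\tr R(z)S=R_{00}(z)\,uR(z-K),\qquad
S\tr R(z)\iota=R(z-K)v\,R_{00}(z),
\end{equation}
and the corner then gives $R_{00}(z)^{-1}=z-uR(z-K)v$.

By \eqref{eq:low}, $\{E_0,L\}=S$ and $\{F_0,L\}=S\tr$. Therefore
\begin{equation}\label{eq:derivations}
\{E_0,R\}=RSR,\qquad\{F_0,R\}=RS\tr R,\qquad\{F_0,u\}=\iota\tr.
\end{equation}

\begin{theorem}\label{thm:Y}
One has $\cY(z)=R_{00}(z)^{-1}=z-uR(z-K)v$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:vanishing} to the coefficients of $A=R_{00}(z)\cY(z)-1$. On the vacuum, $\cY(z)$ acts as $z$. The entries of $L\iota$ kill the vacuum, so $R_{00}(z)$ acts on it as $z^{-1}$. Thus $A$ kills the vacuum.

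The Lax equation gives $R'=RM-MR$. The top row and left column of $M$ vanish, so $R_{00}'=0$, and hence $A'=0$.

Finally, put $\phi=1/\bigl((z-x)(z-x-K)\bigr)$. By \eqref{eq:derivations}, \eqref{eq:row-column}, and Theorem~\ref{thm:E},
\[
\{E_0,R_{00}(z)\}=\iota\tr R(z)SR(z)\iota=R_{00}(z)\,uR(z-K)R(z)\iota=R_{00}(z)E[\phi].
\]
Lemma~\ref{lem:transfer} and Proposition~\ref{prop:YE} now give, respectively,
\[
[R_{00}\one,E_0\two]=-\Delta R_{00}E[\phi],\qquad
[\cY\one,E_0\two]=\Delta E[\phi]\,\cY.
\]
By the Leibniz rule, $[A\one,E_0\two]=0$.
\end{proof}

\subsection{Formulas for the Chern character operators}\label{sec:coefficients}
A \emph{loop} of length $m\geq2$ is a sequence $h=(h_0,\ldots,h_m)$ of nonnegative integers with $h_0=h_m=0$ and $h_i\neq h_{i-1}$. Let $r(h)$ be the number of zeros among $h_1,\ldots,h_m$, and let $\mu_j(h)$ be the complete homogeneous symmetric polynomial of degree $j$ in these numbers. Put $p_h=p_{h_1-h_0}\cdots p_{h_m-h_{m-1}}$.

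Let $\lambda=(\lambda_1,\ldots,\lambda_m)$ be a multiset of nonzero integers with sum zero. Write $\lambda!$ for the product of the factorials of its multiplicities, and $\mathfrak a_\lambda\in\cA$ for the product of the $\mathfrak a_{\lambda_i}$ with creation operators on the left. For $\sigma\in\mathfrak S_m$ and $1\leq i\leq m$, set
\[
q_i^\sigma=-\sum_{l\leq i}\lambda_{\sigma(l)},\qquad
h_i^\sigma=q_i^\sigma-\min_lq_l^\sigma,\qquad
\nu_j(\lambda)=\frac1{m\,(m+j-1)!}\sum_{\sigma\in\mathfrak S_m}\mu_j(h^\sigma).
\]

\begin{corollary}\label{cor:G}
With $m$ denoting the length of $h$, the following holds in each degree:
\begin{equation}\label{eq:loops}
\sum_{k\geq0}\Gamma_k=-\td(X)\sum_h\frac{p_h}{r(h)}\sum_{j=0}^2\frac{\mu_j(h)K^j}{(m+j-1)!}.
\end{equation}
In normal order, this equals $\sum_\lambda(-1+g_{K,\lambda}K+g_{K^2,\lambda}K^2+g_{e,\lambda}e)\,\mathfrak a_\lambda/\lambda!$, where the coefficients are independent of $X$ and
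\begin{equation}\label{eq:g}
g_{K,\lambda}=\frac12-\nu_1(\lambda),\qquad
g_{K^2,\lambda}=-\frac1{12}+\frac{\nu_1(\lambda)}2-\nu_2(\lambda).
\end{equation}
\end{corollary}
\begin{proof}
Expanding $R(z-K)$ about its diagonal part gives
\[
z^{-1}uR(z-K)v=\sum_{r(h)=1}\frac{p_h}{\prod_{i=1}^m(z-h_iK)}.
\]
The $r$th power of this series is the same sum over the loops with $r(h)=r$. By Theorem~\ref{thm:Y}, $P(z)=-\sum_hp_h\big/\bigl(r(h)\prod_i(z-h_iK)\bigr)$. Comparison with \eqref{eq:Y} proves \eqref{eq:loops}.

By \eqref{eq:transfer}, reordering $p_h$ only adds universal multiples of $e$, and $eK=e^2=0$. It therefore affects only $g_{e,\lambda}$. We now use the cyclic shift argument familiar from Spitzer's lemma \cite{Spitzer}. Each loop with multiset of steps $-\lambda$ comes from $\lambda!$ permutations $\sigma$ with $\min_l q_l^\sigma=0$. Rotating any $\sigma$ permutes the $h_i^\sigma$ cyclically, and exactly $r(h^\sigma)$ of its $m$ rotations satisfy this condition. Summing over these loops, we get
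\[
\sum_h\frac{\mu_j(h)}{r(h)\,(m+j-1)!}=\frac{\nu_j(\lambda)}{\lambda!}.
\]
Since $\nu_0=1$ and $\td(X)=1-K/2+(K^2+e)/12$, this gives \eqref{eq:g}.
\end{proof}

The numbers $g_{e,\lambda}$ can be read off on a K3 surface, and they equal $(\sum_i\lambda_i^2-2)/24$ by \cite[Theorem~4.7]{LQW}. As an example, $\lambda=(-n,n)$ has $\nu_1=n/2$ and $\nu_2=n^2/6$. Hence $g_{K,\lambda}=-(n-1)/2$ and $g_{K^2,\lambda}=-(n-1)(2n-1)/12$, in agreement with \cite[Section~4]{LS}.

\section{The affine Yangian action}\label{sec:currents}
For an indeterminate $y$, write $\cY(z+y)/\cY(z)=1+y\,\sC(z;y)$. Each coefficient of $\sC(z;y)$ is a polynomial in $y$. The Cartan currents are
\[
\sC(z)=\sC(z;K)=\sum_{d\geq0}\kappa_dz^{-d-1},\qquad H(z)=1+K\sC(z).
\]
Besides \eqref{eq:zeta}, we use the kernels
\begin{gather*}
\widetilde\zeta_\pm(s)=\zeta(s)(s\pm K_1)(s\mp K_2),\qquad
\rho(s)=s^3+(e-K^2)s,\\
V(s)=\frac{-2}{\rho(s)+eK}=\frac{-2}{(s+K)(s^2-Ks+e)}.
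\end{gather*}
For degree reasons, $V(s)=-2s^{-3}+2(e-K^2)s^{-5}$ on $X$. Kernels in $z-w$ are expanded for $z\gg w$, and a subscript such as $w<0$ keeps the negative powers of that variable.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective complex surface. The following relations hold on $\HH$.

\textup{(a)} The coefficients of $\sC\one$ and $H\one$ commute with those of $\sC\two$ and $H\two$, and
\begin{equation}\label{eq:main-EF}
[E\one(z),F\two(w)]=\Delta\,\frac{\sC(z)-\sC(w)}{z-w}.
\end{equation}

\textup{(b)} The Cartan currents satisfy
\begin{align}
H\one(z)E\two(w)&=\left[E\two(w)H\one(z)\frac{\zeta(z-w)}{\zeta(w-z)}\right]_{w<0},\label{eq:main-HE}\\
F\two(w)H\one(z)&=\left[H\one(z)F\two(w)\frac{\zeta(z-w)}{\zeta(w-z)}\right]_{w<0},\label{eq:main-FH}\\
[\sC\one(z),E\two(w)]&=\Delta\bigl[E(w)H(z)V(z-w)\bigr]_{w<0},\label{eq:main-CE}\\
[F\two(w),\sC\one(z)]&=\Delta\bigl[H(z)F(w)V(z-w)\bigr]_{w<0}.\label{eq:main-FC}
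\end{align}

\textup{(c)} With $s=z-w$, so that $s\widetilde\zeta_\pm(\pm s)$ are polynomials in $z$ and $w$,
\begin{align}
\bigl[E\one(z)E\two(w)\,s\widetilde\zeta_-(-s)-E\two(w)E\one(z)\,s\widetilde\zeta_+(s)\bigr]_{z<0,w<0}&=0,\label{eq:main-EE}\\
\bigl[F\two(w)F\one(z)\,s\widetilde\zeta_-(-s)-F\one(z)F\two(w)\,s\widetilde\zeta_+(s)\bigr]_{z<0,w<0}&=0.\label{eq:main-FF}
\end{align}

\textup{(d)} For $d_1,d_2,d_3\geq0$ and homogeneous $\alpha_1,\alpha_2,\alpha_3\in H^*(X)$,
\begin{equation}\label{eq:main-Serre}
\sum_{\sigma\in\mathfrak S_3}\epsilon(\sigma)
\bigl[E_{d_{\sigma(1)}}(\alpha_{\sigma(1)}),[E_{d_{\sigma(2)}}(\alpha_{\sigma(2)}),E_{d_{\sigma(3)}+1}(\alpha_{\sigma(3)})]\bigr]=0,
\end{equation}
where $\epsilon(\sigma)$ is the Koszul sign for permuting the $\alpha_i$. The same holds for $F$.

\textup{(e)} The operators $E_k$, $F_k$, and $\kappa_k$ define an action of the affine Yangian of Subsection~\ref{sec:action}, with $t\mapsto K_X$ and $\varepsilon\mapsto e_X$. Its product acts by the small-diagonal product and its divided commutator by the reduced bracket. Neither $K_X$ nor $e_X$ is inverted.
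\end{theorem}

This is \cite[Theorem~5.1]{LS}. To obtain the formulas as printed there, evaluate on $\theta\in H^*(X\times X)$ by \eqref{eq:dictionary} and restrict to $H^*(X^{[n]})$. No positive power of $z$ occurs in (b), so the projection to $z^{\leq0}$ made there has no effect. The five subsections below prove (a)--(e) in turn.

\subsection{The \texorpdfstring{$E$-$F$}{E-F} commutator}\label{sec:mixed}
The coefficients of the Cartan currents are classes, so they commute. Theorem~\ref{thm:Y} and the resolvent identity $R(a)-R(b)=(b-a)R(b)R(a)$ give
\[
\cY(z+y)-\cY(z)=y\bigl(1+uR(z+y-K)R(z-K)v\bigr).
\]
Divide by $y$, set $y=K$, and multiply on the right by $\cY(z)^{-1}=R_{00}(z)$:
\[
\sC(z)=R_{00}(z)+uR(z)R(z-K)v\,R_{00}(z).
\]
On the other hand, $E(z)=uR(z)\iota$ by Theorem~\ref{thm:E}, so \eqref{eq:derivations} gives
\[
\{F_0,E(z)\}=R_{00}(z)+uR(z)\,S\tr R(z)\iota.
\]
The two right-hand sides agree by \eqref{eq:row-column}. Hence $\{F_0,E_a\}=\kappa_a$ for all $a$.

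Now $\{F_b,E_a\}'=\{F_b,E_{a+1}\}-\{F_{b+1},E_a\}$ and $\kappa_d'=0$. Induction on $b$ gives
\begin{equation}\label{eq:FE}
\{F_b,E_a\}=\kappa_{a+b}\qquad(a,b\geq0).
\end{equation}
By Lemma~\ref{lem:transfer} this is \eqref{eq:main-EF}, because
\[
\frac{\sC(z)-\sC(w)}{z-w}=-\sum_{a,b\geq0}\kappa_{a+b}z^{-a-1}w^{-b-1}.
\]

\subsection{Relations with the Cartan currents}\label{sec:exchange}
Put $s=z-x$. For any kernel $\phi$ and $b\geq0$, the coefficient of $w^{-b-1}$ in $\phi(z-w)E(w)$ is $E[x^b\phi(s)]$. Applying Proposition~\ref{prop:YE} at $z+y$ and at $z$, we get
\begin{equation}\label{eq:exchange-y}
\bigl(1+y\,\sC\one(z;y)\bigr)E\two[f]
=E\two\!\left[f\,\frac{\zeta(-s-y)}{\zeta(-s)}\right]\bigl(1+y\,\sC\one(z;y)\bigr).
\end{equation}
Since $\zeta(-s-K_1)=\zeta(s)$, setting $y=K_1$ proves \eqref{eq:main-HE}. Next, $\Delta^2=\Delta e$ gives
\[
\frac{\zeta(-s-y)}{\zeta(-s)}=1-y\,\frac{\Delta\,(2s+y-K)}{(s+y)(s+y-K)(s^2-Ks+e)}.
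\]
Substitute this in \eqref{eq:exchange-y}, subtract $E\two[f]$ from both sides, divide by $y$, and then set $y=K_1$. The result is
\begin{equation}\label{eq:CE}
[\sC\one(z),E\two[f]]=\Delta\,E[fV(s)]\,H(z),
\end{equation}
which is \eqref{eq:main-CE}. Relations \eqref{eq:main-FH} and \eqref{eq:main-FC} are the adjoints of \eqref{eq:main-HE} and \eqref{eq:main-CE}.

\subsection{The quadratic relations}\label{sec:same-sign}
For series $A(z)=\sum_{a\geq0}A_az^{-a-1}$ and $B(w)=\sum_{b\geq0}B_bw^{-b-1}$ over $\cW$, and for $a,b\geq0$, let $Q^\pm_{a,b}(A,B)$ be the coefficient of $z^{-a-1}w^{-b-1}$ in
\begin{equation}\label{eq:Q}
\rho(z-w)\{A(z),B(w)\}\pm K\bigl(A(z)B(w)+B(w)A(z)\bigr).
\end{equation}
Since $\rho$ is odd, $Q^\pm_{a,b}(A,B)=Q^\pm_{b,a}(B,A)$.

We have $s\widetilde\zeta_\pm(\pm s)=N\mp\Delta K$, where $N=s(s+K_1)(s-K_2)+\Delta s$ satisfies $\Delta N=\Delta\rho(s)$. By Lemma~\ref{lem:transfer}, the coefficients of the left sides of \eqref{eq:main-EE} and \eqref{eq:main-FF} are therefore $\Delta Q^+_{a,b}(E,E)$ and $-\Delta Q^-_{a,b}(F,F)$. We must show that
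\begin{equation}\label{eq:QQ}
Q^+_{a,b}(E,E)=0,\qquad Q^-_{a,b}(F,F)=0.
\end{equation}
We argue as one does for the Serre relations of a Kac--Moody algebra \cite[Section~3.3]{Kac}.

Take $f=x^b\bigl(\rho(z-x)+eK\bigr)$ in \eqref{eq:CE} and integrate over the first factor. Using $e\{\sC,E_b\}=\sC E_b-E_b\sC$, we find
\[
\bigl\{\sC(z),E[x^b\rho(z-x)]\bigr\}+K\bigl(\sC(z)E_b-E_b\sC(z)\bigr)=-2E_b-2KE_b\sC(z).
\]
The coefficient of $z^{-a-1}$ says that $Q^+_{a,b}(\sC,E)=0$ for all $a,b\geq0$. By \eqref{eq:FE}, the derivation $\{F_c,\cdot\}$ sends $E_a$ to $\kappa_{a+c}$. Hence
\[
\{F_c,Q^+_{a,b}(E,E)\}=Q^+_{a+c,b}(\sC,E)+Q^+_{b+c,a}(\sC,E)=0.
\]
Taking adjoints, we see that $Q^+_{a,b}(E,E)^\dagger=-Q^-_{a,b}(F,F)\in\cW$ has zero bracket with every $E_c$. It has weight $-2$, so it kills the vacuum. By Lemmas~\ref{lem:transfer} and~\ref{lem:vanishing} it is zero. This proves both equations in \eqref{eq:QQ}.

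\subsection{The Serre relations}\label{sec:Serre}
As in \cite{AS,LS}, we propagate the lowest relation by the Chern character operators. Define a linear map
\[
T:\Q[x_1,x_2,x_3]\to\cW,\qquad T(x_1^ax_2^bx_3^c)=\{E_a,\{E_b,E_{c+1}\}\}.
\]
By \eqref{eq:low}, $T(1)=\{E_0,p_2\}=0$. By \eqref{eq:shift}, the derivation $\{k!\,\Gamma_k,\cdot\}$ sends $E_j$ to $E_{j+k}$, so it sends $T(f)$ to $T\bigl((x_1^k+x_2^k+x_3^k)f\bigr)$. Thus $T$ kills all products of power sums, and hence all symmetric polynomials. In particular,
\begin{equation}\label{eq:Serre}
\sum_{\sigma\in\mathfrak S_3}\{E_{d_{\sigma(1)}},\{E_{d_{\sigma(2)}},E_{d_{\sigma(3)}+1}\}\}=0.
\end{equation}
Taking adjoints gives the same identity for $F$. By Lemma~\ref{lem:transfer},
\[
[A(\alpha),[B(\beta),C(\gamma)]]=\{A,\{B,C\}\}(\alpha\beta\gamma)\qquad(A,B,C\in\cW).
\]
Evaluating \eqref{eq:Serre} and its counterpart for $F$ on $\alpha_1\alpha_2\alpha_3=\epsilon(\sigma)\alpha_{\sigma(1)}\alpha_{\sigma(2)}\alpha_{\sigma(3)}$ proves (d).

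\subsection{The presentation and completion of the proof}\label{sec:action}
We use the presentation of \cite{LS}, a form of the one in \cite{Tsy} with divided commutators as in \cite{Negut}. Let $\Lambda=\Q[t,\varepsilon]$, where $t=t_1+t_2$ and $\varepsilon=t_1t_2$. Consider unital associative $\Lambda$-algebras with a $\Lambda$-bilinear Lie bracket $[\cdot,\cdot]_\varepsilon$ that obeys the Leibniz rule and satisfies $\varepsilon[\xi,\eta]_\varepsilon=\xi\eta-\eta\xi$. In such an algebra, define $\rho$, $V$, and $Q^\pm_{a,b}$ as above, with $t$, $\varepsilon$, $[\cdot,\cdot]_\varepsilon$ in place of $K$, $e$, $\{\cdot,\cdot\}$.

The affine Yangian $Y_{t_1,t_2}(\widehat{\mathfrak{gl}}_1)$ is the algebra of this kind generated by $\mathsf e_k,\mathsf f_k,\mathsf c_k$ for $k\geq0$, subject to the relations below. Here $\mathsf e(z)=\sum_k\mathsf e_kz^{-k-1}$, likewise for $\mathsf f$ and $\mathsf c$, and $\mathsf h(z)=1+t\,\mathsf c(z)$:
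\begin{gather*}
[\mathsf c_a,\mathsf c_b]_\varepsilon=0,\qquad
[\mathsf e_a,\mathsf f_b]_\varepsilon=-\mathsf c_{a+b},\\
[\mathsf c(z),\mathsf e(w)]_\varepsilon=[\mathsf e(w)\mathsf h(z)V(z-w)]_{w<0},\qquad
[\mathsf f(w),\mathsf c(z)]_\varepsilon=[\mathsf h(z)\mathsf f(w)V(z-w)]_{w<0},\\
Q^+_{a,b}(\mathsf e,\mathsf e)=0,\qquad Q^-_{a,b}(\mathsf f,\mathsf f)=0,\\
\sum_{\sigma\in\mathfrak S_3}[\mathsf x_{d_{\sigma(1)}},[\mathsf x_{d_{\sigma(2)}},\mathsf x_{d_{\sigma(3)}+1}]_\varepsilon]_\varepsilon=0\qquad(\mathsf x=\mathsf e,\mathsf f).
\end{gather*}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(e)}]
Let $t$ and $\varepsilon$ act on $\cW$ by $K$ and $e$. The reduced bracket is $\Lambda$-linear in its second argument, and $\{A,\cdot\}$ is a derivation of both operations. Together with Lemma~\ref{lem:transfer}, this makes $\cW$ an algebra of the required kind. It contains $E_k$ and $F_k$, and it contains $\kappa_k$ by \eqref{eq:FE}.

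Under $\mathsf e_k\mapsto E_k$, $\mathsf f_k\mapsto F_k$, $\mathsf c_k\mapsto\kappa_k$, the first two lines of relations are part (a) and \eqref{eq:main-CE}--\eqref{eq:main-FC}, integrated over one factor of $X\times X$. The third line is \eqref{eq:QQ}. The fourth is \eqref{eq:Serre} and its counterpart for $F$. We thus obtain a homomorphism
\[
Y_{t_1,t_2}(\widehat{\mathfrak{gl}}_1)\longrightarrow\cW\subset\operatorname{Hom}\bigl(\HH\otimes H^*(X),\HH\bigr),
\]
which is the asserted action.
\end{proof}

\end{document}
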